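\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\oc}{\overline{\omega}}
\newcommand{\Cc}{\overline{C}}
\newcommand{\norm}[2]{\lVert #2\rVert_{#1}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\deq}{\mathrel{\mathop:}=}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{The exact size of the Hermite coefficients of ultrarapidly
decreasing ultradifferentiable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
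Aubry proved that the Hermite expansion is a tame isomorphism on spaces
of functions which, together with their Fourier transforms, decrease
like $e^{-\lambda\omega}$. We find the exact hypotheses and the optimal
constants in this theorem. We then determine, up to bounded factors, the
largest $n$-th Hermite coefficient allowed by a single weight $\omega$,
whenever $\omega(e^t)$ is convex and $\limsup\omega''<1$. The answer is
read off from the difference equation $y(s+i)-y(s-i)=2i\omega'(y(s))$.
It contains Vemuri's sharp bound for Gaussian weights, and it is
explicit for all the Gelfand--Shilov weights $\lambda t^\beta$,
$0<\beta<2$.
\end{abstract}

\section{Introduction}

\subsection{Localized states}

Let $f\in L^2(\R)$ be the wave function of one mode of light. The laws
of its two quadratures are $|f|^2$ and $|\widehat f|^2$, where
$\widehat f(\xi)\deq(2\pi)^{-1/2}\int f(x)e^{-ix\xi}dx$. The law of its
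photon number is $|\scal f{h_n}|^2$, where the $h_n$ are the Hermite
functions. We ask how the tails of the first two laws constrain the tail
of the third. Given an increasing function $\omega$, put
\[
 \norm\omega f\deq\sup_x|f(x)|e^{\omega(|x|)}
 +\sup_\xi|\widehat f(\xi)|e^{\omega(|\xi|)} .
\]
The quantity to be computed is
\[
 E_n(\omega)\deq\sup\{|\scal f{h_n}| : \norm\omega f\le1\}.
\]
We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the
weight and on parameters that have been fixed, and $A\asymp B$ if
$A\lesssim B\lesssim A$. The letter $c$ denotes positive constants of
the same kind.

\subsection{The Fock basis}

The functions
$h_n(x)\deq(-1)^n(2^nn!\sqrt\pi)^{-1/2}e^{x^2/2}\frac{d^n}{dx^n}e^{-x^2}$
form an orthonormal basis of $L^2(\R)$, and $\widehat{h_n}=(-i)^nh_n$.
We shall use two known estimates,
\begin{equation}\label{eq:hn}
 |h_n(x)|\le\exp\bigl(-\tfrac12(|x|-\sqrt{2n+1})_+^2\bigr),
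 \qquad h_n(\sqrt{2n+2})\asymp n^{-1/12}\quad(n\ge1),
\end{equation}
taken from \cite[\S~3.3]{Aubry} and \cite[(8.22.14)]{Szego}
respectively. The Bargmann transform \cite{Bargmann} of $f$ is the
entire function
\begin{equation}\label{eq:B}
 Bf(z)\deq\pi^{-1/4}\int f(u)e^{-(u^2+z^2)/2+\sqrt2uz}du
 =\sum_{n\ge0}\scal f{h_n}\frac{z^n}{\sqrt{n!}} .
\end{equation}
It satisfies $Bf(z)=B\widehat f(iz)$. For $q,p\in\C$, the coherent state
centred at $(q,p)$ is
$\gamma_{q,p}(x)\deq\exp(ipx-\frac i2pq-\frac12(x-q)^2)$. Gaussian
integration and (\ref{eq:B}) give
\begin{equation}\label{eq:coh}
 \widehat{\gamma_{q,p}}=\gamma_{p,-q},\qquad
 \scal{\gamma_{q,p}}{h_n}=\frac{\pi^{1/4}}{\sqrt{n!}}\,
 e^{-(q^2+p^2)/4}\Bigl(\frac{q+ip}{\sqrt2}\Bigr)^n .
\end{equation}
Stirling's formula will be used in the form
$\sqrt{n!}\asymp n^{1/4}(n/e)^{n/2}$.

\subsection{Outline of the results}

Hermite expansions in spaces of this type were studied by Janssen and
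van Eijndhoven \cite{JvE} and by Langenbruch \cite{Langenbruch}. Aubry
\cite[Theorem~1]{Aubry} proved that, for a large class of weights, the
map $H:f\mapsto(\scal f{h_n})_n$ is a tame isomorphism between the
function spaces defined by the multiples of $\omega(|x|)$ and the
sequence spaces defined by the multiples of $\omega(\sqrt n)$. In each
direction, an unspecified factor is lost in the exponent. Boiti, Jornet,
Oliaro and Schindl \cite{BJOS} extended the isomorphism to weight
matrices.

Much more is known for Gaussian weights. Vemuri \cite{Vemuri} obtained
the sharp estimate
\begin{equation}\label{eq:Vemuri}
 E_n(at^2/2)\lesssim n^{-1/4}\Bigl(\frac{1-a}{1+a}\Bigr)^{n/4},
 \qquad0<a<1 .
\end{equation}
Its analogues in several variables are treated in \cite{GT,Proj,Several},
and sharp bounds in the opposite direction are due to Radchenko and
Ramos \cite{RR}. Perturbations of Gaussian weights, especially near
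Hardy's critical weight $t^2/2$, are studied by Neyt, Toft and Vindas
\cite{NTV,NTV2} and by Achar, Chaurasia and Manna \cite{ACM}. We know of
no result as precise as (\ref{eq:Vemuri}) for weights that grow more
slowly than $t^2$.

Our two theorems are stated in \S~\ref{sec:main}.
Theorem~\ref{theo:tame} puts Aubry's theorem in its optimal form: it
gives necessary and sufficient conditions on $\omega$, and the best
constants in both directions. Theorem~\ref{theo:exact}, the main result,
gives the order of magnitude of $E_n(\omega)$ itself. For example,
\[
 E_n(\lambda t^\beta)\asymp
 \begin{cases}
 n^{1/4-\beta/2}\exp(-\lambda n^{\beta/2}),&0<\beta\le1,\\[2pt]
 n^{-1/4}\exp(-\lambda n^{\beta/2}),&1\le\beta\le\frac43,\\[2pt]
 n^{-1/4}\exp\bigl(-\lambda n^{\beta/2}
 -\frac{\beta^3(3\beta-2)}{24}\lambda^3n^{3\beta/2-2}\bigr),
 &\frac43\le\beta\le\frac85 .
 \end{cases}
\]
The whole range $0<\beta<2$ is treated in \S~\ref{sec:explicit}. There
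we also show that the natural guess
$E_n(\omega)\le n^{O(1)}e^{-\omega(\sqrt n)}$ is false in Aubry's class.

The upper bound follows Vemuri's plan, which is to apply the
Phragm\'en--Lindel\"of principle to $Bf$ near the diagonals of the phase
plane. For a Gaussian weight the right domain is a sector. In general it
is not known in advance, and the new step is to parametrize it by a
solution of
\begin{equation}\label{eq:difference}
 y(s+i)-y(s-i)=2i\,\omega'(y(s)).
\end{equation}
The same solution provides an extremal function, through the standard
semiclassical device of superposing coherent states along a curve. A
boundary problem akin to (\ref{eq:difference}) occurs in Matytsin's work
on matrix integrals \cite{Matytsin}; no result from there is used.

\section{Functional setting}

\subsection{Ultra-$\Sp$ spaces and sequence spaces}

Let $\omega:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing; we
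extend it to an even function on $\R$. We number the following
conditions as in \cite{Aubry}:
\begin{itemize}
 \item[(i)] $u\mapsto\omega(e^u)$ is convex;
 \item[(ii)] $\log t=o(\omega(t))$ as $t\to\infty$;
 \item[(iii)] $\omega(2t)=O(\omega(t))$ as $t\to\infty$.
\end{itemize}
All three are assumed in \cite{Aubry}. Here a \emph{weight} is only
required to satisfy (ii).

Let $\Sp_\omega$ be the Banach space of the $f\in L^2(\R)$ with
$\norm\omega f<\infty$, and $\Lambda_\omega$ that of the sequences with
$\norm\omega\alpha\deq\sup_n|\alpha_n|e^{\omega(\sqrt n)}<\infty$. The
spaces of type $\{\oc\}$ and of type $(\oc)$ are
\[
 \Sp_{\{\oc\}}\deq\bigcup_{\lambda>0}\Sp_{\lambda\omega},\quad
 \Lambda_{\{\oc\}}\deq\bigcup_{\lambda>0}\Lambda_{\lambda\omega},\qquad
 \Sp_{(\oc)}\deq\bigcap_{\lambda>0}\Sp_{\lambda\omega},\quad
 \Lambda_{(\oc)}\deq\bigcap_{\lambda>0}\Lambda_{\lambda\omega},
\]
with their inductive and projective topologies.

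\subsection{Tame constants}

\begin{defi}
A linear map $T$ between two spaces of type $\{\oc\}$ (respectively
$(\oc)$) is \emph{tame with constant $\Cc$} if, for every small enough
(respectively large enough) $\lambda>0$, there is a $C_\lambda$ such that
$\norm{\lambda\omega}{Tu}\le C_\lambda\norm{\Cc\lambda\omega}u$ for all
$u$. The infimum of these constants is denoted by $\Cc(T)$. A
\emph{tame isomorphism} is a tame bijection with a tame inverse.
\end{defi}

\subsection{Regular weights}\label{sec:regular}

\begin{defi}
A weight is \emph{regular} if it satisfies (i), is of class $C^2$ for
large $t$, and $\limsup_{t\to\infty}\omega''(t)<1$.
\end{defi}

The last condition is the differentiated form of Aubry's condition
$\limsup\omega(t)/t^2<\frac12$. Every space in his theorem can be
defined by regular weights. Indeed, suppose that (i)--(iii) hold, let
$\rho$ be a smooth probability density with compact support, and put
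$\tilde\omega(t)\deq\int\omega(te^u)\rho(u)du$. Then $\tilde\omega$
satisfies (i), and for large $t$ we have $\tilde\omega\asymp\omega$ and
$\tilde\omega''=O(\omega(t)/t^2)$. So $\lambda\tilde\omega$ is regular
for small $\lambda$ if $\omega=O(t^2)$, and for all $\lambda$ if
$\omega=o(t^2)$.

Let $\omega$ be regular. By (i) and (ii), $t\omega'(t)$ increases to
infinity, and in particular $\omega''\ge-\omega'/t$. Hence there are
$\kappa<1$ and $t_0$ such that $0<\omega'(t)\le\kappa t$ and
$|\omega''(t)|\le\kappa$ for $t\ge t_0$. Replace $\omega'$ on $[0,t_0]$
by $t\omega'(t_0)/t_0$, and take the primitive that vanishes at $0$.
This changes $\omega$ by a bounded function, so it does not affect the
order of $E_n(\omega)$. \emph{Regular weights will always be normalized
in this way.} Thus $g\deq\omega'$ is odd, $\kappa$-Lipschitz on $\R$ and
positive on $(0,\infty)$, and
\begin{equation}\label{eq:Taylor}
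 |\omega(x)-\omega(t)-g(t)(x-t)|\le\tfrac\kappa2(x-t)^2
 \qquad(x,t\in\R).
\end{equation}
We fix $\theta\in(0,\frac\pi2)$ with $\sin\theta>\kappa$, and we define
a length $\ell(t)>0$ by
\[
 \omega(t+\ell(t))=\omega(t)+1\qquad(t\ge0).
\]

\begin{lemm}\label{lemm:ell}
For large $t$ we have $\ell(t)\le2/g(t)=o(t)$ and
\[
 I(t)\deq\int_t^\infty e^{-(1-\kappa)(\omega(u)-\omega(t))}du
 \lesssim\ell(t).
\]
\end{lemm}

\begin{proof}
Write $t+\ell(t)=te^d$. By (i), $1\ge d\,tg(t)$. So $d\to0$, and
$td\le\ell(t)\le2td\le2/g(t)$ for large $t$. By (i) again,
$\omega(te^u)-\omega(t)\ge u/d$ for $u\ge d$. Therefore
$I(t)\le\ell(t)+t\int_d^\infty e^{u-(1-\kappa)u/d}du\lesssim\ell(t)$.
\end{proof}

\subsection{The profile and the rate function}

We solve (\ref{eq:difference}) by turning it into an integral equation
with the positive kernel
\begin{equation}\label{eq:K}
 K(u)\deq\frac{\pi}{4\cosh^2(\pi u/2)},\qquad
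 \int K(u)e^{\alpha u}du=\frac\alpha{\sin\alpha}\quad(|\alpha|<\pi).
\end{equation}

\begin{lemm}\label{lemm:profile}
Let $\omega$ be regular. There is a unique $y\in C^1(\R)$ such that
$y(0)=1$, $y(s)=O(e^{\pi|s|/2})$ and
\begin{equation}\label{eq:profile}
 y'=K*G,\qquad\text{where }G\deq g\circ y .
\end{equation}
It is an increasing bijection of $\R$ onto $(0,\infty)$, and for
$s,u\in\R$,
\begin{equation}\label{eq:moderate}
 y'(s)\asymp G(s)\le y(s),\qquad G(s+u)\lesssim e^{\theta|u|}G(s),\qquad
 y(s+u)\lesssim e^{\theta|u|}y(s).
\end{equation}
It extends holomorphically to $|\im\zeta|<1$ and continuously to
$|\im\zeta|\le1$, with
\begin{gather}
 y(s+i\eta)=y(s)+O(G(s))\quad(|\eta|\le1),\qquad
 y'(s+i\eta)=O(G(s))\quad(|\eta|\le\tfrac12),\label{eq:ext}\\
 \im y(s+i)=G(s),\qquad\im y(s+\tfrac i2)\asymp G(s).\label{eq:im}
\end{gather}
In particular $y$ satisfies \textup{(\ref{eq:difference})}.
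\end{lemm}

\begin{proof}
Consider the continuous real functions $U$ with
$\|U\|\deq\sup|U(s)|/\cosh\theta s<\infty$. By (\ref{eq:K}),
$\int_0^sK*\cosh(\theta\,\cdot)=\sinh(\theta s)/\sin\theta$. Hence
$U\mapsto1+\int_0^sK*g(U)$ is a contraction, of ratio
$\kappa/\sin\theta$. Let $y$ be its fixed point. The same argument with
$\frac\pi2$ in place of $\theta$ gives uniqueness.

Fix $s$ and put $\Delta(u)\deq y(s+u)-y(s)$, so that $\|\Delta\|<\infty$.
Since $|G(s+u)|\le|G(s)|+\kappa|\Delta(u)|$, equation (\ref{eq:profile})
gives
\[
 |\Delta(u)|\le|G(s)|\,|u|+\frac\kappa{\sin\theta}\|\Delta\|\cosh\theta u .
\]
Thus $\|\Delta\|\lesssim|G(s)|$ and
$|G(s+u)|\lesssim e^{\theta|u|}|G(s)|$. As $G(0)>0$, the function $G$
never vanishes, so $G$ and $y$ are positive. Now (\ref{eq:moderate})
follows. The relation $y'\asymp g(y)$ shows that $y$ tends to $0$ at
$-\infty$ and to $\infty$ at $+\infty$.

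The formula $y'(\zeta)=\int K(\zeta-u)G(u)du$ extends $y$ to
$|\im\zeta|<1$ and gives the second bound in (\ref{eq:ext}). Integrating
it vertically, we find $y(\cdot+i\eta)-y=k_\eta*G$, where
\[
 k_\eta(u)\deq\tfrac12\tanh\tfrac{\pi(u+i\eta)}2-\tfrac12\tanh\tfrac{\pi u}2,
 \qquad\int k_\eta=i\eta,\qquad|k_\eta(u)|\le\frac1{|\sinh\pi u|}.
\]
Therefore
\[
 y(s+i\eta)=y(s)+i\eta G(s)+\int k_\eta(u)\bigl(G(s-u)-G(s)\bigr)du .
\]
By (\ref{eq:moderate}),
$|G(s-u)-G(s)|\lesssim|u|e^{\theta|u|}G(s)$. Dominated convergence gives
the continuous extension and the first bound in (\ref{eq:ext}). Finally
$k_1$ is real and $\im k_{1/2}(u)=1/(2\cosh\pi u)$, which proves
(\ref{eq:im}).
\end{proof}

\begin{defi}\label{defi:W}
We call $y$ the \emph{profile} of $\omega$. For real $s$, write
$y(s+\frac i2)=m(s)+iv(s)$ with $m,v$ real. The \emph{rate function}
$W:[0,\infty)\to[0,\infty)$ is defined by
\[
 W(0)=0,\qquad W'(m^2-v^2)=\artanh\frac vm .
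\]
\end{defi}

Lemma~\ref{lemm:geometry} will show that $0<v/m\le1-c$ and that
$m^2-v^2$ increases from $0$ to $\infty$, so $W$ is well defined.

For instance, let $\omega(t)=at^2/2$ with $a=\sin\alpha$,
$0<\alpha<\frac\pi2$. By (\ref{eq:K}) the profile is $e^{\alpha s}$, and
\begin{equation}\label{eq:gauss}
 W(n)=n\artanh\Bigl(\tan\frac\alpha2\Bigr)=\frac n4\log\frac{1+a}{1-a}.
\end{equation}

\section{Hermite expansion}

\subsection{Main results}\label{sec:main}

\begin{theo}\label{theo:tame}
For any weight $\omega$, the following are equivalent:
\begin{itemize}
 \item[\textup{(a)}] $H$ maps $\Sp_{\{\oc\}}$ onto $\Lambda_{\{\oc\}}$;
 \item[\textup{(b)}] $H:\Sp_{\{\oc\}}\to\Lambda_{\{\oc\}}$ is a tame
 isomorphism;
 \item[\textup{(c)}] $\omega$ satisfies \textup{(iii)} and
 $\omega(t)=O(t^2)$.
\end{itemize}
The same holds for the spaces of type $(\oc)$, with $o(t^2)$ in place of
$O(t^2)$. If these conditions and \textup{(i)} hold, then, for either
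type,
\[
 \Cc(H)=1,\qquad
 \Cc(H^{-1})=\limsup_{t\to\infty}\frac{\omega(\sqrt2\,t)}{\omega(t)} .
\]
\end{theo}

\begin{theo}\label{theo:exact}
For every regular weight $\omega$ and all $n\ge1$,
\[
 E_n(\omega)\asymp n^{-1/4}\bigl(1+\ell(\sqrt n)\bigr)\,e^{-W(n)} .
\]
\end{theo}

By Lemma~\ref{lemm:ell}, the factor $1+\ell(\sqrt n)$ can be dropped
when $\liminf\omega'>0$. In view of (\ref{eq:gauss}), the theorem
contains (\ref{eq:Vemuri}). We shall see in Lemma~\ref{lemm:action} that
$W(n)=\omega(\sqrt n)+O(\omega'(\sqrt n)^2)$ for every regular weight.

The strict inequality $\limsup\omega''<1$ cannot be replaced by a weak
one, because $E_n(t^2/2)=0$ for $n\ge1$ by Hardy's theorem \cite{Hardy}.
We do not determine the exact order of $E_n(\omega)$ for weights that
are not regular, such as weights with corners or weights asymptotic to
$t^2/2$.

Theorem~\ref{theo:exact} is the conjunction of the next two statements,
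in which $\omega$ is regular and $n\ge1$.

\begin{prop}\label{prop:ub}
For all $f\in\Sp_\omega$,
$|\scal f{h_n}|\lesssim n^{-1/4}(1+\ell(\sqrt n))e^{-W(n)}\norm\omega f$.
\end{prop}

\begin{prop}\label{prop:lb}
There is one function $f\in\Sp_\omega$ such that
$|\scal f{h_n}|\gtrsim n^{-1/4}e^{-W(n)}$ for all $n$. Moreover,
$E_n(\omega)\gtrsim n^{-1/4}\ell(\sqrt n)e^{-W(n)}$.
\end{prop}

We begin with Theorem~\ref{theo:tame}, which does not need the profile.

\subsection{Optimal constants}

For any weight $\omega$, let $J(x)\deq\int e^{-\omega(u)-(u-x)^2/2}du$.
This is a convolution of two even functions that are nonincreasing on
$[0,\infty)$, so it has the same two properties. Taking absolute values
in (\ref{eq:B}), for $f$ and for $\widehat f$, we get
\begin{equation}\label{eq:BJ}
 |Bf(z)|\le\norm\omega f\,e^{|z|^2/2}\min\bigl(J(x),J(\xi)\bigr),
 \qquad\sqrt2z=x-i\xi .
\end{equation}

\begin{lemm}\label{lemm:rough}
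Let $0<\delta<\frac14$, and let $\omega$ be a weight such that
$\omega(t)\le\delta^2t^2/8$ for large $t$. Then, for $n\ge1$ and
$x\in\R$,
\begin{gather}
 n^{-1/4}e^{-\omega((1+\delta)\sqrt n)}\lesssim
 \frac{|\scal{\gamma_{\sqrt n,\sqrt n}}{h_n}|}
      {\norm\omega{\gamma_{\sqrt n,\sqrt n}}}
 \le E_n(\omega)\lesssim n^{1/4}e^{-\omega((1-\delta)\sqrt n)},
 \label{eq:rough1}\\
 \sum_{k\ge0}e^{-\omega(\sqrt k)}|h_k(x)|\lesssim
 e^{-(1-\delta)\omega((1-2\delta)x/\sqrt2)}.\label{eq:rough2}
\end{gather}
\end{lemm}

\begin{proof}
Put $t=\sqrt n$. On the circle $|z|=t$ we have $\max(|x|,|\xi|)\ge t$.
So (\ref{eq:BJ}) and Cauchy's inequality give
$E_n(\omega)\lesssim n^{1/4}J(t)$. Splitting the integral at
$u=(1-\delta)t$ gives
$J(t)\lesssim e^{-\omega((1-\delta)t)}+e^{-\delta^2t^2/2}$, and the last
inequality in (\ref{eq:rough1}) follows.

By (\ref{eq:coh}), $|\scal{\gamma_{t,t}}{h_n}|\asymp n^{-1/4}$ and
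$\norm\omega{\gamma_{t,t}}=2\sup_xe^{\omega(x)-(x-t)^2/2}$. When
$|x|\ge(1+\delta)t$ we have $(x-t)^2/2\ge\delta^2x^2/8$. So the supremum
is $\lesssim e^{\omega((1+\delta)t)}$, which proves the first
inequality.

By (ii), $\sum e^{-\delta\omega(\sqrt k)}<\infty$. By (\ref{eq:hn}), the
terms of (\ref{eq:rough2}) with $\sqrt{2k+1}\le(1-\delta)|x|$ add up to
$O(e^{-\delta^2x^2/2})$. In the other terms $|h_k|\le1$, and
$\sqrt k\ge(1-2\delta)|x|/\sqrt2$ once $|x|$ is large. This proves
(\ref{eq:rough2}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:tame}]
For $a\ge1$ let $R(a)\deq\limsup\omega(at)/\omega(t)$. Then
$R(ab)\le R(a)R(b)$, and (iii) means that $R$ is finite.

Assume (c) and fix $\delta$. Lemma~\ref{lemm:rough} applies to
$\mu\omega$ for all small $\mu$ in type $\{\oc\}$, and for all $\mu$ in
type $(\oc)$. By (\ref{eq:rough1}) and (ii), $H$ is tame. The Fourier
transform of $\sum\alpha_kh_k$ is $\sum(-i)^k\alpha_kh_k$, so
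(\ref{eq:rough2}) shows that $H$ is onto and that $H^{-1}$ is tame. More
precisely,
\begin{equation}\label{eq:constants}
 \Cc(H)\le R\Bigl(\frac1{1-\delta}\Bigr),\qquad
 \Cc(H^{-1})\le\frac1{1-\delta}R\Bigl(\frac{\sqrt2}{1-2\delta}\Bigr).
\end{equation}
Thus (c) implies (b), which clearly implies (a).

Assume (a). Then the function space contains $h_0$, which gives the
growth condition in (c). In type $\{\oc\}$, the Banach space
$\Lambda_\omega$ is the union of the sets
$\{\alpha:\norm{\omega/j}{H^{-1}\alpha}\le j\}$, $j\ge1$. In type
$(\oc)$, the Fr\'echet space $\Lambda_{(\oc)}$ is the union of the sets
$\{\alpha:\norm\omega{H^{-1}\alpha}\le j\}$. These sets are convex and
symmetric. They are closed, since the point values of $H^{-1}\alpha$ and
of its Fourier transform depend continuously on $\alpha$. By Baire's
theorem, one of them is a neighbourhood of $0$. In both cases we obtain
$\lambda,\mu>0$ such that
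\[
 \norm{\lambda\omega}{h_n}\lesssim e^{\mu\omega(\sqrt n)} .
\]
By (\ref{eq:hn}), this implies
$\lambda\omega(\sqrt{2n+2})\le\mu\omega(\sqrt n)+O(\log n)$. Taking
$n=\lfloor t^2\rfloor$, we get $R(\sqrt2)\le\mu/\lambda$. Hence (iii)
holds, and (a) implies (c). The same computation shows that
$\Cc(H^{-1})\ge R(\sqrt2)$.

Finally, assume also (i). Convexity gives $R(a)\le1+(R(2)-1)\log_2a$ for
$1\le a\le2$, so $R(a)\to1$ as $a\to1$ (this is also observed in
\cite{NTV2}). Letting $\delta\to0$ in (\ref{eq:constants}), we get
$\Cc(H)\le1$ and $\Cc(H^{-1})\le R(\sqrt2)$. Conversely, if $H$ is tame
with constant $\Cc$, the first inequality in (\ref{eq:rough1}) gives
$\omega(\sqrt n)\le\Cc\omega((1+\delta)\sqrt n)+O(\log n)$. So
$\Cc R(1+\delta)\ge1$ for every $\delta$, and $\Cc\ge1$.
\end{proof}

\subsection{Geometry of the profile}

From now on $\omega$ is regular. We write $\zeta=s+i\eta$, we let
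$\Sigma$ be the strip $|\eta|<\frac12$, and we let $\Sigma^+$ be its
upper half. When $y$ and $G$ appear without an argument, they are
evaluated at the real point $s$. On $\overline\Sigma$ define
\begin{gather*}
 q(\zeta)\deq y(\zeta-\tfrac i2),\qquad p(\zeta)\deq y(\zeta+\tfrac i2),\\
 X\deq e^{-i\pi/4}\frac{q+ip}{\sqrt2},\qquad
 Z\deq e^{i\pi/4}\frac{q-ip}{\sqrt2},\qquad
 N\deq XZ=\frac{q^2+p^2}2 .
\end{gather*}
By (\ref{eq:ext}), each of $q,p,X,Z$ equals $y+O(G)$. On the real axis,
\[
 p=\overline q=m+iv,\qquad X=m-v,\qquad Z=m+v,\qquad N=m^2-v^2 .
\]
In particular $X,Z,N$ commute with complex conjugation. On the upper
edge $\eta=\frac12$, put $\xi(s)\deq\re y(s+i)$. Then (\ref{eq:im}) gives
\begin{equation}\label{eq:edge}
 q=y,\quad p=\xi+iG,\quad\sqrt2e^{i\pi/4}X=y-G+i\xi,\quad
 \sqrt2e^{-i\pi/4}Z=y+G-i\xi .
\end{equation}

We recall the Poisson formulas for a strip. Let $U$ be harmonic in
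$\Sigma$, continuous on $\overline\Sigma$, and $O(e^{\alpha|s|})$ for
some $\alpha<\pi$. If $U$ has the same values $b(s)$ on the two edges,
then $U(\cdot+i\eta)=P_\eta*b$. In all cases,
$U(\cdot+i\eta)=Q_\eta*U(\cdot+\frac i2)+Q_{1/2-\eta}*U|_\R$ for
$0<\eta<\frac12$. The kernels are
\[
 P_\eta(u)\deq\frac{2\cos\pi\eta\,\cosh\pi u}{\cosh2\pi u+\cos2\pi\eta},
 \qquad Q_\eta(u)\deq\frac{\sin2\pi\eta}{\cosh2\pi u+\cos2\pi\eta}.
\]
Both $P_\eta$ and $Q_\eta/(2\eta)$ are probability densities that are
$O(e^{-\pi|u|})$ for $|u|\ge1$, uniformly in $\eta$. So if $b>0$ and
$b(s+u)\lesssim e^{\alpha|u|}b(s)$ with $\alpha<\pi$, then
\begin{equation}\label{eq:Poisson}
 P_\eta*b\asymp b,\qquad Q_\eta*b\asymp\eta\,b .
\end{equation}
Because $\theta<\frac\pi2$, this applies to $G$, $yG$, $y^2$,
$e^{\pm\pi s/2}y$ and $e^{\pm\pi s/2}G$.

\begin{lemm}\label{lemm:geometry}
\begin{itemize}
 \item[\textup{(a)}] On the real axis, $X\asymp Z\asymp y$ and
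 $X'\asymp Z'\asymp Z-X\asymp G$. In particular $N$ is an increasing
 bijection of $\R$ onto $(0,\infty)$, and $(\sqrt N)'\asymp y'$.
 \item[\textup{(b)}] $|Z|\asymp y$ in $\overline\Sigma$, $Z'\ne0$ in
 $\Sigma$, and $\xi\asymp y$.
 \item[\textup{(c)}] $\im N\gtrsim|Z|\,|\im Z|$ in $\Sigma^+$.
\end{itemize}
\end{lemm}

\begin{proof}
By (\ref{eq:edge}) and the symmetry under conjugation,
\begin{align*}
 \sqrt2\re(e^{\pi\zeta/2}X)&=P_\eta*[e^{\pi s/2}(y-G)],\\
 \sqrt2\re(e^{-\pi\zeta/2}Z)&=P_\eta*[e^{-\pi s/2}(y+G)].
\end{align*}
Apply $\partial_s-\frac\pi2$ to the first identity and
$\partial_s+\frac\pi2$ to the second. We obtain the same identities with
$X,Z,y,G$ replaced by their derivatives. Now $G\le\kappa y$, and
$|G'|\le\kappa y'$ almost everywhere. Hence (\ref{eq:Poisson}) gives, in
$\Sigma$,
\begin{equation}\label{eq:positive}
\begin{aligned}
 \re(e^{i\pi\eta/2}X)&\asymp\re(e^{-i\pi\eta/2}Z)\asymp y,\\
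 \re(e^{i\pi\eta/2}X')&\asymp\re(e^{-i\pi\eta/2}Z')\asymp G .
\end{aligned}
\end{equation}
Since $Z-X=2v\asymp G$ on the real axis by (\ref{eq:im}), this proves
(a) and the assertions on $Z$ in (b). By the Cauchy--Riemann equations
and (\ref{eq:positive}),
\[
 \partial_\eta\im(e^{\pi\zeta/2}X)
 =\re\bigl(e^{\pi\zeta/2}(X'+\tfrac\pi2X)\bigr)\asymp e^{\pi s/2}y .
\]
Integrating over $0<\eta<\frac12$ and using (\ref{eq:edge}), we get
$\xi\asymp y$.

The functions $\im N$ and $\im Z$ vanish on the real axis. On the upper
edge, $\im N=\xi G\asymp yG$ and $\im Z=O(G)$. By (\ref{eq:Poisson}),
$\im N\asymp\eta yG$ and $\im Z=O(\eta G)$ in $\Sigma^+$. This proves
(c).
\end{proof}

Next we introduce the action of the curve $(q,p)$. On
$\overline{\Sigma^+}$ the function $q'$ is continuous and $O(G)$, by
(\ref{eq:ext}), so $pq'=O(yy')$. Let $S$ be the primitive of $pq'$ in
$\Sigma$ that tends to $0$ as $s\to-\infty$ on the real axis. It extends
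continuously to $\overline{\Sigma^+}$, where it is $O(y^2)$. Put
\[
 \tau\deq-i\bigl(S-\tfrac12pq\bigr),\qquad
 \phi\deq\tfrac12N-\tau,\qquad\chi\deq\tfrac12N+\tau .
\]
Differentiating, we find
\begin{equation}\label{eq:derivatives}
 \tau'=\tfrac12(ZX'-XZ'),\qquad\phi'=XZ',\qquad\chi'=ZX' .
\end{equation}
Thus $\tau,\phi,\chi$ are real on the real axis. By reflection they are
continuous and $O(y^2)$ on all of $\overline\Sigma$.

\begin{lemm}\label{lemm:action}
On the upper edge,
\begin{equation}\label{eq:action}
 \im S=\omega(y),\qquad\re\tau=\omega(y)-\tfrac12yG,\qquad
 \re\phi=\tfrac12|Z|^2-\omega(y)-\tfrac12G^2 .
\end{equation}
On the real axis,
\begin{equation}\label{eq:W}
 W(N)=\tau+\frac N2\log\frac ZX .
\end{equation}
Moreover, $W(t^2)=\omega(t)+O(g(t)^2)$ for $t>0$.
\end{lemm}

\begin{proof}
Along the upper edge, $\frac d{ds}\im S=Gy'=\frac d{ds}\omega(y)$ by
(\ref{eq:edge}), and both functions vanish at $-\infty$. This is the
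first identity in (\ref{eq:action}). The other two follow from it, since
$\im pq=yG$, $2\re N=y^2+\xi^2-G^2$ and $2|Z|^2=(y+G)^2+\xi^2$.

By (\ref{eq:derivatives}), the right side of (\ref{eq:W}) has derivative
$\frac12N'\log(Z/X)=N'\artanh(v/m)$. It vanishes at $-\infty$, so
(\ref{eq:W}) holds.

On $\overline{\Sigma^+}$ we have $S'=qq'+O(G^2)$. Hence
$S(s+\frac i2)-S(s)=\frac12(y^2-(m-iv)^2)+O(G^2)$. The imaginary part of
this relation is $\omega(y)-\tau(s)=mv+O(G^2)$. Also
$N\artanh(v/m)=mv+O(v^3/m)$, because $v/m\le1-c$. Therefore
$W(N(s))=\omega(y(s))+O(G(s)^2)$. Now let $t=\sqrt{N(s)}$, and choose
$s'$ with $y(s')=t$. Since $(\sqrt N)'\asymp y'$ and $\sqrt N=y+O(G)$,
\[
 |y(s)-t|\asymp\bigl|\sqrt{N(s)}-\sqrt{N(s')}\bigr|
 =\bigl|y(s')-\sqrt{N(s')}\bigr|\lesssim g(t).
\]
As $g$ is Lipschitz, we get $G(s)\lesssim g(t)$ and
$\omega(y(s))=\omega(t)+O(g(t)^2)$.
\end{proof}

\subsection{Upper bound}

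For $w\in\C$, write $\sqrt2e^{-i\pi/4}w=x-i\xi$ and put
\[
 M(w)\deq e^{|w|^2/2}\min\bigl(J(x),J(\xi)\bigr).
\]
This function is invariant under $w\mapsto iw$ and
$w\mapsto\overline w$. By (\ref{eq:Taylor}),
\begin{equation}\label{eq:J}
 J(t+g(t))\le e^{-\omega(t)-g(t)^2/2}\int e^{-(1-\kappa)(u-t)^2/2}du
 \lesssim e^{-\omega(t)-g(t)^2/2}.
\end{equation}

\begin{lemm}\label{lemm:PL}
If $F$ is entire and $|F|\le M$, then
$|F(Z(\zeta))|\lesssim e^{\re\phi(\zeta)}$ in $\overline\Sigma$,
uniformly in $F$.
\end{lemm}

\begin{proof}
On the upper edge, (\ref{eq:edge}), (\ref{eq:J}) and (\ref{eq:action})
give $M(Z)\le e^{|Z|^2/2}J(y+G)\lesssim e^{\re\phi}$. By symmetry,
$M(Z)\lesssim e^{\re\phi}$ on the lower edge too. Inside the strip,
$|F(Z)e^{-\phi}|\lesssim\exp(Ce^{2\theta|s|})$. Since $2\theta<\pi$ and
$\Sigma$ has width $1$, the Phragm\'en--Lindel\"of principle applies.
\end{proof}

For a large integer $n$, let $s_0$ be the real point where $N(s_0)=n$,
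and let $r\deq Z(s_0)\asymp\sqrt n$.

\begin{lemm}\label{lemm:arc}
If $F$ is entire and $|F|\le M$, then
\[
 \int_0^{\pi/4}|F(re^{i\vartheta})|\,d\vartheta
 \lesssim r^{-1}\bigl(1+\ell(\sqrt n)\bigr)e^{\phi(s_0)} .
\]
\end{lemm}

\begin{proof}
Since $Z'\ne0$, there is a path $\zeta(\vartheta)$ in $\Sigma$ with
$\zeta(0)=s_0$ and $Z(\zeta(\vartheta))=re^{i\vartheta}$. Let
$[0,\vartheta_*)$ be the largest subinterval of $[0,\frac\pi4)$ on which
it exists. The path starts upwards, because $Z'(s_0)>0$. It cannot
return to the real axis, where $Z>0$, so it stays in $\Sigma^+$. By
(\ref{eq:derivatives}) and Lemma~\ref{lemm:geometry}(c),
\[
 \frac d{d\vartheta}\re\phi(\zeta(\vartheta))=\re(iXZ)=-\im N
 \le-cr^2\sin\vartheta .
\]
Hence $\re\phi(\zeta(\vartheta))\le\phi(s_0)-cr^2\vartheta^2$. By
Lemma~\ref{lemm:PL}, the integral over $[0,\vartheta_*]$ is
$\lesssim r^{-1}e^{\phi(s_0)}$.

It remains to treat $[\vartheta_*,\frac\pi4]$ when
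$\vartheta_*<\frac\pi4$. In that case the path leaves every compact
subset of $\Sigma$. It is bounded, because $y\asymp|Z|=r$ along it. So
it has a cluster point $s_*+\frac i2$ as $\vartheta\to\vartheta_*$, and
$Z(s_*+\frac i2)=re^{i\vartheta_*}$. Denote by $y_*,G_*,\xi_*$ the values
of $y,G,\xi$ at $s_*$. Then $y_*\asymp\xi_*\asymp r$, and by
(\ref{eq:action}),
\begin{equation}\label{eq:exit}
 \tfrac12r^2-\omega(y_*)-\tfrac12G_*^2=\re\phi(s_*+\tfrac i2)\le\phi(s_0).
\end{equation}

On the remaining arc we use
$|F(re^{i\vartheta})|\le e^{r^2/2}J(x(\vartheta))$, where
$x(\vartheta)\deq\sqrt2r\cos(\frac\pi4-\vartheta)$. By (\ref{eq:edge}),
$x(\vartheta_*)=y_*+G_*$ and $x'(\vartheta_*)=\xi_*$. Since
$J(x(\vartheta))$ is nonincreasing, its integral over
$[\vartheta_*,\frac\pi4]$ is at most twice its integral over the first
half of this interval. On that half, $x'\ge\xi_*/2\gtrsim r$. We
substitute $x=u+g(u)$, apply (\ref{eq:J}), and note that
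$(\omega+g^2/2)'\ge(1-\kappa)\omega'$. This gives
\[
 \int_{\vartheta_*}^{\pi/4}J(x(\vartheta))\,d\vartheta
 \lesssim\frac1r\int_{y_*}^\infty e^{-\omega(u)-g(u)^2/2}du
 \le\frac1r\,e^{-\omega(y_*)-G_*^2/2}\,I(y_*).
\]
In view of (\ref{eq:exit}), it is enough to prove that
$I(y_*)\lesssim1+\ell(\sqrt n)$.

If $G_*\ge1$, then $I(y_*)\lesssim1$ by Lemma~\ref{lemm:ell}. Suppose
that $G_*\le1$. Then $Z(s_0)=|Z(s_*+\frac i2)|=Z(s_*)+O(1)$. On the real
axis $(\sqrt N)'\asymp Z'$, so $\sqrt n=\sqrt{N(s_*)}+O(1)=y_*+O(1)$.
The function $g$ is therefore bounded between $y_*$ and $\sqrt n$. It
follows that $I(y_*)\lesssim1+I(\sqrt n)\lesssim1+\ell(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ub}]
We may assume that $n$ is large and that $\norm\omega f\le1$. By
(\ref{eq:BJ}), $F(w)\deq Bf(e^{-i\pi/4}w)$ is bounded by $M$. So are the
eight functions $F(i^kw)$ and $\overline{F(i^k\overline w)}$,
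$0\le k\le3$. Applying Lemma~\ref{lemm:arc} to each of them covers the
circle $|w|=r$. By Cauchy's formula,
\[
 |\scal f{h_n}|\lesssim\sqrt{n!}\,r^{-n-1}
 \bigl(1+\ell(\sqrt n)\bigr)e^{\phi(s_0)} .
\]
At $s_0$ we have $\phi=\frac n2-\tau$ and $r^2/n=Z/X$. Stirling's formula
and (\ref{eq:W}) give
$\sqrt{n!}\,r^{-n}e^{\phi(s_0)}\asymp n^{1/4}e^{-W(n)}$. Since
$r\asymp\sqrt n$, the proof is complete.
\end{proof}

\subsection{Lower bound}

Consider the coherent states centred on the complex curve $(q,p)$:
\[
 \Psi(\zeta,x)\deq e^{-\tau}\gamma_{q,p}(x)
 =\exp\bigl(iS+ip(x-q)-\tfrac12(x-q)^2\bigr).
\]
We shall integrate them along the real axis, where their $n$-th Hermite
coefficients all have the same argument. To estimate the result, we
shall move the contour to the upper edge.

\begin{lemm}\label{lemm:extremal}
The function $f(x)\deq\int_\R\Psi(s,x)\,y'(s)\,ds$ belongs to
$\Sp_\omega$.
\end{lemm}

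\begin{proof}
On the real axis,
\begin{equation}\label{eq:Psireal}
 |\Psi(s,x)|=\exp\bigl(-\chi+\tfrac12X^2-\tfrac12(x-X)^2\bigr).
\end{equation}
By (\ref{eq:derivatives}) and Lemma~\ref{lemm:geometry}(a), we have
$\chi'\asymp yy'$ and $(\chi-\frac12X^2)'=(Z-X)X'\asymp Gy'$. Hence
$\chi\asymp y^2$ and $\chi-\frac12X^2\asymp\omega(y)$. By (ii),
$\int_0^\infty e^{-c\omega(u)}du<\infty$, so the integral defining $f$
converges absolutely in $L^1\cap L^\infty$. For real $s$, the number
$\tau$ is real and $p=\overline q$. So by (\ref{eq:coh}) the Fourier
transform of $\Psi(s,\cdot)$ is its complex conjugate. Thus
$\widehat f=\overline f$, and we need only estimate $f$.

On the upper edge, (\ref{eq:edge}), (\ref{eq:action}) and
(\ref{eq:Taylor}) give
\begin{equation}\label{eq:Psiedge}
 |\Psi(s+\tfrac i2,x)|=e^{-\omega(y)-g(y)(x-y)-(x-y)^2/2}
 \le e^{-\omega(x)}e^{-(1-\kappa)(x-y)^2/2}.
\end{equation}
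The harmonic function $\log|\Psi(\zeta,0)|$ is $O(y^2)$. By
(\ref{eq:Psireal}) and (\ref{eq:Psiedge}), it is at most $-cy^2$ on both
edges of $\Sigma^+$. By (\ref{eq:Poisson}), a bound of the same form
holds inside. It follows that
$|\Psi(\zeta,x)y'(\zeta)|\lesssim y\,e^{-cy^2+C|x|y}$ on
$\overline{\Sigma^+}$. For fixed $x$, this tends to $0$ as
$s\to\pm\infty$. We may therefore move the contour to the upper edge.
There $|y'(s+\frac i2)|\lesssim y'(s)$, so
\[
 |f(x)|\lesssim e^{-\omega(x)}\int_\R e^{-(1-\kappa)(x-y(s))^2/2}y'(s)\,ds
 \lesssim e^{-\omega(x)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lb}]
Let $f$ be as in Lemma~\ref{lemm:extremal}. By (\ref{eq:coh}),
\[
 \scal f{h_n}=\frac{\pi^{1/4}e^{in\pi/4}}{\sqrt{n!}}
 \int_\R e^{\psi(s)}y'(s)\,ds,\qquad\psi\deq n\log X-\chi .
\]
The integrand is positive. So no coefficient vanishes, and we may assume
that $n$ is large. Let $N(s_0)=n$. By (\ref{eq:derivatives}),
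$\psi'=(n-N)X'/X$. On the interval where $|y(s)-y(s_0)|\le1$,
Lemma~\ref{lemm:geometry}(a) gives $|n-N|\lesssim y$, and hence
$|\psi'|\lesssim y'$. Thus $\psi=\psi(s_0)+O(1)$ on this interval.
At $s_0$ we have $\chi=\frac n2+\tau$ and $X^2/n=X/Z$, so by
(\ref{eq:W}),
\[
 |\scal f{h_n}|\gtrsim e^{\psi(s_0)}/\sqrt{n!}\asymp n^{-1/4}e^{-W(n)} .
\]

For the second assertion, put $t=\sqrt n$ and $\ell=\ell(t)$. By the
first assertion we may assume that $n$ is large and $\ell\ge2$. Then
$g(t)\le1$ by Lemma~\ref{lemm:ell}, and $W(n)=\omega(t)+O(1)$ by
Lemma~\ref{lemm:action}. This time we superpose coherent states along an
arc of the real circle of radius $\sqrt{2n}$. For $0\le u\le\ell$ let
$\alpha_u\deq\frac\pi4+u/\sqrt{2n}$, define real numbers $q_u,p_u$ by
$q_u+ip_u=\sqrt{2n}\,e^{i\alpha_u}$, and put
\[
 f_n\deq\int_0^\ell e^{-in\alpha_u}\gamma_{q_u,p_u}\,du .
\]
By (\ref{eq:coh}), $\scal{f_n}{h_n}\asymp n^{-1/4}\ell$.

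Both $q_u$ and $p_u$ stay in $[t-\ell,t+\ell]$. Since $\ell=o(t)$, they
move monotonically with speed at least $\frac12$. Hence
\[
 |f_n(x)|+|\widehat{f_n}(x)|\lesssim e^{-d^2/2},\qquad
 d\deq(|x|-t-\ell)_+ .
\]
From $(g^2)'\le2\kappa\omega'$ we get $g(t+\ell)^2\le3$. So
(\ref{eq:Taylor}) gives
$\omega(x)\le\omega(t)+1+\sqrt3\,d+\kappa d^2/2$. Therefore
$\norm\omega{f_n}\lesssim e^{\omega(t)}\asymp e^{W(n)}$, which finishes
the proof.
\end{proof}

\section{Explicit rates}\label{sec:explicit}

\subsection{Expansion of the rate function}

For smooth weights of order less than $2$, the rate function can be
computed by differentiation alone.

\begin{prop}\label{prop:expansion}
There are polynomials $A_1,A_2,\dots$ in variables
$\epsilon_1,\epsilon_2,\dots$, with $A_k$ homogeneous of degree $2k+1$
and
\[
 A_1=\tfrac1{24}\epsilon_1^2(\epsilon_1+3\epsilon_2),
\]
that have the following property. Let $0<\beta<2$. Let $\omega$ be a
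regular weight which, for large $t$, is smooth and satisfies
$\omega'(t)\asymp t^{\beta-1}$ and $\omega^{(j)}(t)=O(t^{\beta-j})$ for
all $j$. Put $\epsilon_j(t)\deq t^{j-2}\omega^{(j)}(t)$. Then for every
$L\ge1$, as $t\to\infty$,
\[
 W(t^2)=\omega(t)+t^2\sum_{1\le k<L}A_k(\epsilon_1(t),\epsilon_2(t),\dots)
 +O\bigl(t^{\beta-2L(2-\beta)}\bigr).
\]
\end{prop}

\begin{proof}
Let $\nu\deq1/(2-\beta)$. From $y'\asymp y^{\beta-1}$ we get
$y\asymp s^\nu$ and $\epsilon_j(y)=O(1/s)$ as $s\to+\infty$. Denote by
$\mathcal O(a)$ the class of functions that are smooth for large $s$ and
whose $k$-th derivative is $O(s^{a-k})$ for every $k\ge0$.

The kernels $K(\cdot+i\eta)$, $|\eta|\le\frac12$, and $P_0$ decrease
exponentially, with all their derivatives. Convolution with them
therefore preserves a bound $U^{(k)}=O(s^{a-k})$ at $+\infty$, provided
that $U$ is bounded on left half-lines. Indeed, the part of $U$ carried
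by such a half-line, cut off smoothly, contributes an exponentially
small term. Using (\ref{eq:profile}) and the chain rule, we obtain by
induction on $k$ that $y\in\mathcal O(\nu)$, that
$G\in\mathcal O(\nu-1)$, and that $y^{(k)}(s+i\eta)=O(s^{\nu-k})$ for
$|\eta|\le\frac12$.

By (\ref{eq:action}), $\tau=P_0*(\omega(y)-\frac12yG)$ on the real axis.
Also $\int P_0(u)e^{\alpha u}du=1/\cos(\alpha/2)$. Apply Taylor's formula
inside this convolution, inside (\ref{eq:profile}), and to
$y(s+\frac i2)$. With $D=d/ds$, we get the asymptotic series
\begin{equation}\label{eq:series}
 y'\sim\frac D{\sin D}\,G,\quad m\sim\cos\frac D2\;y,\quad
 v\sim\sin\frac D2\;y,\quad
 \tau\sim\frac1{\cos(D/2)}\bigl(\omega(y)-\tfrac12yG\bigr).
\end{equation}
Each power of $D$ gains a factor $1/s$. The remainders lie in the
corresponding classes $\mathcal O(a)$, because the same expansions apply
to the derivatives.

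Call a function of $s$ \emph{even} (respectively \emph{odd}) if it has
an asymptotic expansion in homogeneous polynomials of even (respectively
odd) degree in the $\epsilon_j(y)$, with coefficients that do not depend
on $\omega$ or $\beta$. The operator $y\,d/dy$ preserves degrees, since
it sends $\epsilon_j$ to $(j-2)\epsilon_j+\epsilon_{j+1}$.

We claim that $y'/y$ is odd. By (\ref{eq:series}), $y'/y=\epsilon_1$
modulo $\mathcal O(-3)$. Suppose that $y'/y$ is an odd polynomial modulo
$\mathcal O(-k)$. Since $G=y\epsilon_1$ and $D=(y'/y)\,y\,d/dy$, each
$y^{-1}D^{2j}G$ with $j\ge1$ is an odd polynomial modulo
$\mathcal O(-k-2j)$. By (\ref{eq:series}), $y'/y$ is then an odd
polynomial modulo $\mathcal O(-k-2)$. This proves the claim.

It now follows from (\ref{eq:series}) that $m/y$ is even with constant
term $1$, and that $v/y$ and $(\tau-\omega(y))/y^2$ are odd. Put
$t=\sqrt{m^2-v^2}$. Then $t/y$ is even with constant term $1$, and
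$(W(t^2)-\omega(y))/y^2$ is odd by (\ref{eq:W}). By iteration, $y/t$ has
an even expansion in the $\epsilon_j(t)$. Expanding $\omega(y)$ and the
$\epsilon_j(y)$ around $t$ by Taylor's formula, we conclude that
$(W(t^2)-\omega(t))/t^2$ has an odd expansion in the $\epsilon_j(t)$.

It remains to compute its terms of degree at most $3$. To that order,
with $g$ and $g'$ evaluated at $y$, (\ref{eq:series}) gives
\[
 m=y-\frac{gg'}8,\qquad v=\frac g2+\frac{G''}{16},\qquad
 \tau=\omega(y)-\frac{yg}2+\frac{g^2g'-yG''}{16}=\omega(y)-mv .
\]
To the same order, $N\artanh(v/m)=mv-2v^3/(3m)$. Hence
\[
 W(t^2)=\omega(y)-\frac{g^3}{12y},\qquad t=y-\frac{gg'}8-\frac{g^2}{8y},
\]
and finally $W(t^2)=\omega(t)+g^2g'/8+g^3/(24t)$. There is no term of
degree $1$, and the term of degree $3$ is $t^2A_1$.
\end{proof}

\subsection{Power weights}

\begin{coro}\label{coro:power}
Let $\omega(t)=\lambda t^\beta$, with $\lambda>0$ and $0<\beta<2$. Then
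\[
 E_n(\omega)\asymp n^{-\frac14+\frac12(1-\beta)_+}
 \exp\Bigl(-\sum_{0\le k<\beta/(4-2\beta)}
 c_k(\beta)\,\lambda^{2k+1}\,n^{\beta/2-k(2-\beta)}\Bigr),
\]
where the $c_k$ are polynomials, $c_0=1$ and
$c_1(\beta)=\beta^3(3\beta-2)/24$. In particular, $H$ is bounded from
$\Sp_\omega$ to $\Lambda_\omega$ if and only if $\beta\ge\frac12$.
\end{coro}

\begin{proof}
For large $t$, normalization only adds a constant to $\omega$. We have
$\ell(t)\asymp t^{1-\beta}$ and
$\epsilon_j(t)=\beta(\beta-1)\cdots(\beta-j+1)\lambda t^{\beta-2}$. Apply
Theorem~\ref{theo:exact} and Proposition~\ref{prop:expansion}, and put
$c_k(\beta)\deq A_k(\beta,\beta(\beta-1),\dots)$ for $k\ge1$. The terms
with $k\ge\beta/(4-2\beta)$ are bounded and can be omitted. The last
assertion follows because $c_1(\beta)>0$ for $\beta>\frac43$.
\end{proof}

\subsection{An oscillating weight}

For power weights, Corollary~\ref{coro:power} shows that the constant
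$\Cc(H)=1$ is attained up to a power of $n$. This does not extend to all
the weights of \cite{Aubry}. Fix $\frac43<\beta<2$ and $\lambda>0$, and
define $\omega$ by
\[
 \omega(0)=0,\qquad t\omega'(t)=\lambda t^\beta e^{\beta\sin\log t}.
\]
The right side is increasing and $\omega(t)\asymp t^\beta$, so $\omega$
satisfies (i)--(iii) and is $o(t^2)$. It also satisfies the hypotheses
of Proposition~\ref{prop:expansion}, and
$t\omega''/\omega'=\beta(1+\cos\log t)-1$. With $t=\sqrt n$,
Theorem~\ref{theo:exact} gives
\[
 \log E_n(\omega)+\omega(\sqrt n)
 =\frac{\omega'(t)^3}{24\,t}\bigl(2-3\beta(1+\cos\log t)+o(1)\bigr).
\]
The first factor on the right is $\asymp n^{3\beta/2-2}$. The second is
close to $2$ for infinitely many $n$, and close to $2-6\beta$ for
infinitely many others. So $E_n(\omega)e^{\omega(\sqrt n)}$ is neither
bounded above nor bounded below by any power of $n$.

\end{document}
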